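\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Teich}{\mathscr{T}^{d}(\Sigma)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Unique factorization in the Roger-Yang skein algebra}
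\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roger and Yang's map from the curve algebra of a punctured surface to the functions on decorated Teichm\"uller space is injective because the curve algebra is a domain. We prove that it is a unique factorization domain in which simple arcs are prime. This holds over every factorial coefficient ring and for all hyperbolic punctured surfaces but three, and for those three we determine exactly when factorization is unique. It follows that two triangulations suffice to describe the image of Roger and Yang's map. We also prove unique factorization for the quantum skein algebra away from roots of unity, by finding all of its two-sided ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\Sigma_{g,p}$ be a closed oriented surface of genus $g$ with $p\ge1$ punctures, and assume that $\chi(\Sigma)<0$. To quantize Penner's decorated Teichm\"uller space $\Teich$ \cite{Pen87}, Roger and Yang \cite{RY14} defined a skein algebra $\sS_q(\Sigma)$ of loops and arcs, with an invertible variable $v_i$ for each puncture. Its commutative limit is the curve algebra, which we denote by $\sC_R(\Sigma)$ when the coefficient ring is $R$. Lambda-lengths give a Poisson homomorphism
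\[
\Phi:\sC_\CC(\Sigma)\to C^\infty(\Teich),
\]
and Roger and Yang conjectured that $\Phi$ is injective.

Moon and Wong \cite{MW21} reduced the conjecture to the statement that the edges of a triangulation are not zero divisors. They proved this for locally planar surfaces, and concluded that the curve algebra and the skein algebra are then domains. The restriction on the surface was removed in \cite{MW24} and by Bloomquist, Karuo and L\^e \cite{BKL}, who allow any ground domain and any $q$. More recently, Li \cite{Li} proved that $\sC_\CC(\Sigma)$ is normal unless $\Sigma=\Sigma_{0,4}$. For $p\ge2$ and $\Sigma\ne\Sigma_{0,3},\Sigma_{0,4}$, Li also identified it with the ring of regular functions on an open subset of the cluster variety.

\subsection{Main results}

Our first theorem strengthens integrality and normality to unique factorization, and decides the question for every surface and every factorial coefficient ring.

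\begin{theoremletter}\label{thm:A}
Let $R$ be a unique factorization domain (UFD). Then $\sC_R(\Sigma)$ is a UFD, except in precisely the following cases:
\begin{enumerate}
\item $\Sigma=\Sigma_{0,3}$ and $2$ is not a unit of $R$;
\item $\Sigma=\Sigma_{0,4}$;
\item $\Sigma=\Sigma_{1,1}$ and $-1$ is a square in $R$.
\end{enumerate}
\end{theoremletter}

We call these three surfaces \emph{exceptional}. A simple loop or arc is \emph{essential} if it does not bound a disk with at most one puncture in its interior. Thus all edges of a triangulation without self-folded triangles are essential. Theorem~\ref{thm:A} rests on the following sharpening of \cite[Theorem~B]{MW21}.

\begin{theoremletter}\label{thm:B}
Let $R$ be a domain and suppose that $\Sigma$ is not exceptional. Then every essential simple arc is a prime element of the domain $\sC_R(\Sigma)$. If $2\neq0$ in $R$, so is every essential simple loop.
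\end{theoremletter}

In particular, if $2\ne0$, the prime factors of a reduced multicurve are its connected components. Another consequence is a description of the image of $\Phi$ which uses only two charts and includes the case $p=1$. In its statement, two arcs $e,e'$ on $\Sigma_{1,2}$ with $v_1e=v_2e'$ count as the same edge.

\begin{theoremletter}\label{thm:C}
Suppose that $\Sigma$ is not exceptional. Let $\cT$ and $\cT'$ be ideal triangulations with no self-folded triangles and no common edge. Then $\Phi$ is an isomorphism onto the algebra of those functions which, for each of $\cT$ and $\cT'$, are Laurent polynomials in the horocycle lengths and the lambda-lengths of the edges.
\end{theoremletter}

A prime Noetherian ring is a \emph{unique factorization ring} in the sense of Chatters and Jordan \cite{CJ86} if every nonzero prime ideal contains a nonzero principal prime ideal. The skein algebra has this property in a strong form.

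\begin{theoremletter}\label{thm:D}
Let $k$ be a field, suppose that $q^{1/2}\in k^*$ is not a root of unity, and let $\Sigma\ne\Sigma_{0,3},\Sigma_{0,4}$. Then every two-sided ideal of $\sS_q(\Sigma)$ is generated by elements of $k[v_1^{\pm1},\dots,v_p^{\pm1}]$. In particular, $\sS_q(\Sigma)$ is a unique factorization ring, and every homomorphism from $\sS_q(\Sigma)$ which is injective on $k[v_i^{\pm1}]$ is injective.
\end{theoremletter}

\subsection{Summary of the proof}

As in \cite{MW21}, inverting the edges of a triangulation turns the curve algebra into a localized Laurent polynomial ring. So Theorem~\ref{thm:A} follows from Theorem~\ref{thm:B} by Nagata's criterion. This reduction, and the use of two disjoint charts in Theorem~\ref{thm:C}, are familiar from the theory of factorial cluster algebras \cite{GLS13,GLS19}.

To prove that an arc $e$ is prime, we construct a local system on which $e$ vanishes, and show that every homogeneous element vanishing on it is a multiple of $e$. The local system is glued from pairs of pants, and we read off the Dehn-Thurston coordinates of a multicurve from the extreme terms in the gluing parameters. This idea is due to Charles and March\'e \cite{CM12}; related leading term arguments appear in \cite{PS19,BKL,FKL}. The new difficulty is that the local system must be reducible on the pair of pants containing $e$. If the ends of $e$ coincide, we combine two different extreme terms. If they are distinct, the usual gluing degenerates, and we use a horocycle length as the parameter instead.

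For Theorem~\ref{thm:D}, we show that the joint eigenvalues of the curves of a pants decomposition are Zariski dense in any nonzero quotient. We move these eigenvalues with the raising operators of the Askey-Wilson algebra \cite{Zhe91}. Density of weights is used in a similar way in \cite{MV98}, and in L\^e's proof that the skein algebra of a closed surface acts faithfully on a handlebody \cite{Le}.

\begin{remark}
Our proofs of Theorems~\ref{thm:A}--\ref{thm:C} do not assume that the curve algebra is a domain, so they include a proof of Roger and Yang's conjecture. Theorem~\ref{thm:D} does use the integrality theorem of \cite{BKL}. At roots of unity the skein algebra has a larger center \cite{KMW}, and apart from $q^{1/2}=1$ we do not decide whether factorization remains unique there.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:background} collects background. Section~\ref{sec:AC} deduces Theorems~\ref{thm:A} and~\ref{thm:C} from Theorem~\ref{thm:B}, which is proved in Sections~\ref{sec:leading} and~\ref{sec:prime}. Section~\ref{sec:quantum} contains the proof of Theorem~\ref{thm:D}.

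\section{Background: the curve algebra and twisted local systems}\label{sec:background}

\subsection{The curve algebra}

We write $v_i$ both for a puncture and for its variable.

\begin{definition}\label{def:curve}
The \emph{curve algebra} $\sC_R=\sC_R(\Sigma)$ is the commutative $R[v_i^{\pm1}]$-algebra generated by the regular homotopy classes of loops and of arcs ending at punctures, with product given by union, subject to the following relations:
\begin{enumerate}
\item a crossing equals the sum of its two resolutions;
\item $v_i$ times two strands ending at $v_i$ equals the sum of the two strands obtained by joining them on either side of $v_i$;
\item a trivial loop equals $-2$;
\item a loop around one puncture equals $2$.
\end{enumerate}
\end{definition}

A multicurve is \emph{reduced} if it has no crossings, at most one end at each puncture, and only essential loops. The reduced multicurves form a basis of $\sC_R$ over $R[v_i^{\pm1}]$; see \cite[Section~2]{RY14} and \cite[Section~3]{BKL}.

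If a simple arc $e$ joins distinct punctures $v_i,v_j$, and $c$ is the boundary of a neighborhood of $e$, the relations give
\begin{equation}\label{eqn:square}
v_iv_je^2=c+2.
\end{equation}
If both ends of $e$ are at $v_i$, a neighborhood of $e$ is a once-punctured annulus. Its boundary loops $c,c'$ satisfy
\begin{equation}\label{eqn:sum}
v_ie=c+c'.
\end{equation}

The algebra is $\ZZ^p$-graded, where an end at $v_i$ has degree $\delta_i$, the $i$-th standard basis vector, and the variable $v_i$ has degree $-2\delta_i$. For a set $J$ of punctures, let $W_J$ be the $R$-span of the reduced multicurves whose set of endpoints is $J$. Every homogeneous element is a monomial in the $v_i^{\pm1}$ times an element of some $W_J$. Since primality of a $\ZZ^p$-homogeneous ideal can be tested on homogeneous elements, we have the following criterion.

\begin{lemma}\label{lem:graded}
Let $I$ be a homogeneous ideal of $\sC_R$, and let $\Psi$ be a homomorphism from $\sC_R$ to a field with $\Psi(I)=0$. If $W_J\cap\ker\Psi\subset I$ for every $J$, then $I$ is prime.
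\end{lemma}

For an ideal triangulation $\cT$, let $\sC_R[\cT^{-1}]$ be the localization at its edges. The next lemma is the argument of \cite[Section~3]{MW21}, with the inverses of the horocycle lengths adjoined.

\begin{lemma}\label{lem:chart}
There are integral Laurent polynomials $r_1,\dots,r_p$ in variables $\lambda_e$, $e\in\cT$, and an isomorphism
$R[\lambda_e^{\pm1}][r_i^{-1}]\to\sC_R[\cT^{-1}]$ with $\lambda_e\mapsto e$ and $r_i\mapsto v_i$.
\end{lemma}

\begin{proof}
By base change we may take $R=\ZZ$. Every curve becomes a polynomial in the edges after multiplication by a monomial in the edges \cite[Lemma~3.18]{RY14}. By relation (2), the same is true of $v_i$. This gives the $r_i$ and a surjection as in the statement. Its composite with $\Phi$ sends the $\lambda_e$ to the lambda-lengths, which are algebraically independent \cite{Pen87}. So it is injective.
\end{proof}

\subsection{Twisted local systems}

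Let $k\subset F$ be fields. A \emph{twisted local system} is a local system of two-dimensional $F$-vector spaces with a symplectic form $\la\ ,\ \ra$ on the unit tangent bundle of $\Sigma$, whose monodromy around a fiber is $-1$. The \emph{holonomy} of an immersed path is the transport along its tangent lift.

A \emph{decoration} assigns to each puncture $v_i$ a nonzero vector $\xi_i$ fixed by the holonomy $M_i$ of the loop around $v_i$. We regard $\xi_i$ as a flat section over the directions pointing away from $v_i$. We always require $M_i\ne1$, so that
\[
M_i=1+w_i\la\xi_i,\cdot\,\ra\xi_i,\qquad w_i\neq0 .
\]
For a loop, let $\Psi$ be the trace of its holonomy. For an arc from $v_i$ to $v_j$, transport $\xi_i$ along the arc, turn the final tangent vector by $+\pi$, and let $\Psi$ be the pairing of the result with $\xi_j$. Neither value depends on the orientation of the curve; see \cite[Section~12]{FG06} and \cite{Thu14}.

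\begin{lemma}\label{lem:Psi}
These values define a $k$-algebra homomorphism $\Psi:\sC_k\to F$, with $\Psi(v_i)=\pm w_i$.
\end{lemma}

\begin{proof}
Relations (3) and (4) are immediate. Relation (1) is the usual skein relation for twisted local systems \cite{Thu14}. Locally it is the identity
$\la a_1,a_3\ra\la a_2,a_4\ra=\la a_1,a_2\ra\la a_3,a_4\ra+\la a_1,a_4\ra\la a_2,a_3\ra$.
For (2), trivialize the local system along a small circle around $v_i$, cut open at one point. As bilinear forms in the vectors $a,b$ carried by the two strands, the two resolutions are, up to a common sign, $\la a,b\ra$ and $\la b,M_i^{\pm1}a\ra$. Their sum is $\pm w_i\la\xi_i,a\ra\la\xi_i,b\ra$, where the sign depends only on orientation conventions.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:C}}\label{sec:AC}

In this section we assume Theorem~\ref{thm:B} and the following proposition, which is proved in Section~\ref{sec:leading}.

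\begin{proposition}\label{prop:units}
If $R$ is a domain and $\Sigma\ne\Sigma_{0,3},\Sigma_{1,1}$, then $\sC_R$ is a domain, and all of its units lie in $R[v_i^{\pm1}]$.
\end{proposition}

We use Nagata's criterion \cite{Sam64} in the following form. Let $\Pi$ be a set of pairwise non-associate primes of a domain $A$, and suppose that each nonzero element of $A$ is divisible by only finitely many products of elements of $\Pi$. If $A[\Pi^{-1}]$ is a UFD, then so is $A$. The finiteness condition is automatic when $A$ is Noetherian.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $k$ be the field of fractions of $R$. Suppose first that $\Sigma$ is not exceptional, and choose $\cT$ without self-folded triangles. The domain $\sC_k$ is finitely generated (\cite{BKPW16}; see \cite[Section~2]{MW24} for integer coefficients). The edges of $\cT$ are prime by Theorem~\ref{thm:B}, and $\sC_k[\cT^{-1}]$ is a UFD by Lemma~\ref{lem:chart}. Hence $\sC_k$ is a UFD.

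Each prime $\pi$ of $R$ remains prime in $\sC_R$, because $\sC_R/(\pi)=\sC_{R/(\pi)}$ is a domain. These primes satisfy the finiteness condition since $\sC_R$ is a free $R$-module, and inverting them gives $\sC_k$. So $\sC_R$ is a UFD.

\smallskip
\noindent\underline{Case $\Sigma_{0,3}$.}
By \eqref{eqn:square}, the arc $e$ joining $v_i$ and $v_j$ satisfies $v_iv_je^2=4$. If $2$ is a unit, these three arcs are units, and $\sC_R$ is a UFD by Lemma~\ref{lem:chart}. Conversely, in a UFD this equation forces $2$ to divide $e$. As $e$ is a basis element, $2$ is then a unit of $R$.

\smallskip
\noindent\underline{Case $\Sigma_{0,4}$.}
Take disjoint simple arcs $e$ from $v_1$ to $v_2$ and $e'$ from $v_3$ to $v_4$. Then $v_1v_2e^2=v_3v_4e'^2$ by \eqref{eqn:square}. In a UFD the distinct basis elements $e$ and $e'$ would be associates, contrary to Proposition~\ref{prop:units}. (Over $\CC$, this case also follows from \cite{Li}.)

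\smallskip
\noindent\underline{Case $\Sigma_{1,1}$.}
No reduced multicurve contains an arc, so \cite[Section~2]{BP00} gives
\[
\sC_R=R[v^{\pm1}][x,y,z]/(x^2+y^2+z^2-xyz),
\]
where $x,y,z$ are loops meeting pairwise once. Filter this ring by total degree in $y,z$. The associated graded ring $R[v^{\pm1},x][y,z]/(y^2-xyz+z^2)$ is a domain for every domain $R$. Hence $\sC_R$ is a domain, and $x$ is irreducible because its factors have degree zero.

Now $\sC_R/(x)=R[v^{\pm1}][y,z]/(y^2+z^2)$. If $-1$ is a square in $R$, then $x$ is not prime, and $\sC_R$ is not a UFD. Otherwise $-1$ is not a square in $k$, so $2\ne0$ and $x,y,z$ are prime in $\sC_k$. By \eqref{eqn:sum}, the elements $2x/v$, $2y/v$, $2z/v$ are the edges of a triangulation. The argument for non-exceptional surfaces now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The domain $\sC_\CC$ embeds in $\sC_\CC[\cT^{-1}]$. By Lemma~\ref{lem:chart}, $\Phi$ identifies the latter with the algebra of Laurent polynomials in the horocycle lengths and the lambda-lengths of $\cT$. So $\Phi$ is injective, and it remains so after the edges of both triangulations are inverted. It suffices to show that $\sC_\CC[\cT^{-1}]\cap\sC_\CC[\cT'^{-1}]=\sC_\CC$. Since all edges are prime, this holds if no edge of $\cT$ is an associate of an edge of $\cT'$.

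By Proposition~\ref{prop:units}, associates differ by a scalar and a monomial in the $v_i$. An arc with distinct ends is a basis element. Any other essential arc is $v_i^{-1}(c+c')$ for distinct basis elements $c,c'$, and is determined by the once-punctured annulus between them. The loops $c,c'$ bound two such annuli only on $\Sigma_{1,2}$, and there our convention identifies the two arcs.
\end{proof}

\section{Leading terms along a pants decomposition}\label{sec:leading}

In this section $k$ is a field and $\Sigma\ne\Sigma_{0,3}$. Fix a pants decomposition $\cP$, which consists of $N=3g-3+p$ loops, and let $\Gamma=k[c:c\in\cP]$ be the polynomial ring they generate. We write $P=(a,b,c)$ for a pair of pants with boundary components $a,b,c$, each of which is a puncture or a side of a loop in $\cP$.

\subsection{Dehn-Thurston coordinates}\label{ssec:DT}

A nontrivial simple arc in a pair of pants is either a \emph{seam}, which joins two boundary components, or a \emph{U-arc}, which returns to the same one.

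Fix $J$, and give each puncture the number $1$ if it is in $J$ and $0$ otherwise. Consider $n\in\ZZ_{\ge0}^{\cP}$ such that the three numbers of each pair of pants have even sum. In each pair of pants, fix disjoint seams and U-arcs with these numbers of endpoints. Note that a U-arc at $a$ occurs in $(a,b,c)$ only if $n_a>n_b+n_c$, and that all arcs have an end on $a$ if $n_a\ge n_b+n_c$.

If $n_c>0$, join the endpoints across an annulus around $c$, with a shift of $m_c\in\ZZ$ positions. If $n_c=0$, insert $m_c\ge0$ copies of $c$. Call the result $\alpha(n,m)$. By Dehn's theorem, the $\alpha(n,m)$ list each reduced multicurve in $W_J$ exactly once, and $n_c$ is the geometric intersection number with $c$; see \cite{PH92,BKL}.

For fixed $n$, we identify the span of the $\alpha(n,m)$ with a subring $\Lambda_n$ of $k[X_c^{\pm1}:c\in\cP]$ by
\[
\alpha(n,m)\longmapsto\prod_{n_c>0}X_c^{m_c}\prod_{n_c=0}(X_c+X_c^{-1})^{m_c}.
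\]
Thus $\beta\in W_J$ has components $\beta_n\in\Lambda_n$. We order the vectors $n$ coordinatewise, and call $n$ \emph{leading} if it is maximal among those with $\beta_n\ne0$. If $n_c>0$, then
\begin{equation}\label{eqn:twist}
c\cdot\alpha(n,m)=\alpha(n,m+\delta_c)+\alpha(n,m-\delta_c)+\text{lower terms},
\end{equation}
because a turn-back appears as soon as two consecutive crossings along $c$ are resolved in opposite directions. So for every $n$, modulo lower terms, $c$ acts on $\Lambda_n$ as $X_c+X_c^{-1}$. This makes $\Lambda_n$ a free $\Gamma$-module, with basis the squarefree monomials in those $X_c$ for which $n_c>0$.

\subsection{Gluing local systems}\label{ssec:glue}

Let $F\supset k$ be algebraically closed. A twisted local system on $P=(a,b,c)$ is given by boundary holonomies with $M_aM_bM_c=-1$. Any three traces $\theta_a,\theta_b,\theta_c$ occur, and the local system is irreducible exactly when
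\[
\Delta(\theta_a,\theta_b,\theta_c):=\theta_a^2+\theta_b^2+\theta_c^2+\theta_a\theta_b\theta_c-4
\]
is nonzero. We write $\Delta(P)=\Delta(a,b,c)\in\Gamma$, where a puncture stands for the constant $2$. If the local system is irreducible, a boundary holonomy of trace $2$ is not the identity, so it admits a decoration.

Suppose that each boundary component of $P$ carries an eigenline of its holonomy. The \emph{pairing} along a seam or U-arc is the symplectic product of generators of the lines at its ends, after transport along the arc.

\begin{lemma}\label{lem:pairing}
If the pairing along a seam or U-arc vanishes, then the lines at its ends are invariant under all holonomies in $P$.
\end{lemma}

\begin{proof}
Transport along the arc carries one line to the other. The arc, together with the boundary components that it meets, carries the whole fundamental group of $P$.
\end{proof}

Now suppose that each pair of pants has a twisted local system, decorated at the punctures, and that both sides of each $c\in\cP$ have the same trace $x_c+x_c^{-1}\ne\pm2$. For $\varepsilon\in\{\pm1\}^\cP$, the \emph{$\varepsilon$-line} on a side of $c$ is the eigenline with eigenvalue $x_c^{\varepsilon_c}$, where $c$ is oriented as the boundary of that side. At a puncture it is the line of the decoration.

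The two sides of $c$ are oriented oppositely. So, for an indeterminate $y_c$, we can glue them by a symplectic map
\[
g_c=y_c\pi_c^{+}+y_c^{-1}\pi_c^{-},
\]
where $\pi_c^{\varepsilon_c}$ is defined over $F$, has kernel the $\varepsilon$-line of the first side, and has image the $\varepsilon$-line of the second. The inverse of $g_c$ has the same form with the sides exchanged. Lemma~\ref{lem:Psi} gives a homomorphism $\Psi:\sC_k\to F(y_c:c\in\cP)$, whose values are Laurent polynomials.

\begin{lemma}\label{lem:leading}
If $n$ is leading for $\beta\in W_J$, then the coefficient of $\prod y_c^{\varepsilon_cn_c}$ in $\Psi(\beta)$ is
\[
f_{n,\varepsilon}\cdot\beta_n\big|_{X_c=x_c^{\varepsilon_c}}.
\]
Here $f_{n,\varepsilon}\in F$ is a nonzero multiple of the product of the pairings of the $\varepsilon$-lines along the seams and U-arcs fixed for $n$.
\end{lemma}

\begin{proof}
Each crossing of $c$ inserts $g_c^{\pm1}$ in a holonomy. So the exponents of $y_c$ in $\Psi(\alpha(n',m))$ are at most $n'_c$ in absolute value, and only $\beta_n$ contributes.

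For $\alpha(n,m)$, we obtain the coefficient by replacing each $g_c^{\pm1}$ by its coefficient of $y_c^{\varepsilon_c}$. This is $\pm\kappa_c\la u,\cdot\,\ra u'$, where $\kappa_c\ne0$ and $u,u'$ span the $\varepsilon$-lines of the sides left and entered. The value therefore breaks up into the pairings along the arcs in the pants, which do not depend on $m$, and a factor for each annulus. If $n_c=0$, this factor is $(x_c+x_c^{-1})^{m_c}$. If $n_c>0$, a strand that winds $j$ times around the annulus contributes $\pm\kappa_cx_c^{\varepsilon_cj}$, whichever way it is traversed (we choose the positive direction of twisting accordingly). The winding numbers add up to $m_c$.

This proves the formula for $\alpha(n,m)$ up to a sign, which depends only on the diagram. To see that the sign is independent of $m$, take $F$ of characteristic zero and the $x_c$ algebraically independent. Then $f_{n,\varepsilon}\ne0$ by Lemma~\ref{lem:pairing}, and applying $\Psi$ to \eqref{eqn:twist} shows that $m$ and $m\pm\delta_c$ have the same sign.
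\end{proof}

\subsection{Prime ideals generated by polynomials in the pants curves}

\begin{proposition}\label{prop:Gamma}
Let $\mathfrak p$ be a prime ideal of $\Gamma$ which contains none of the elements $c^2-4$ and $\Delta(P)$. Then $\mathfrak p\,\sC_k$ is prime.
\end{proposition}

\begin{proof}
Let $F$ be an algebraic closure of the fraction field of $\Gamma/\mathfrak p$. Take the image of $c$ in $F$ as its trace, and construct $\Psi$ as above. Then $\Psi(\mathfrak p)=0$. All the local systems on the pants are irreducible, so all $f_{n,\varepsilon}$ are nonzero by Lemma~\ref{lem:pairing}.

Let $\beta\in W_J\cap\ker\Psi$, and let $n$ be leading. By Lemma~\ref{lem:leading}, $\beta_n$ vanishes at $X_c=x_c^{\pm1}$ for all choices of signs. Since $x_c\ne x_c^{-1}$, the coefficients of $\beta_n$ in the $\Gamma$-basis of squarefree monomials vanish in $F$, that is, they lie in $\mathfrak p$. By \eqref{eqn:twist}, we can remove $\beta_n$ by subtracting an element of $\mathfrak pW_J$, at the cost of lower terms. Repeating this finitely many times shows that $\beta\in\mathfrak pW_J$. Now apply Lemma~\ref{lem:graded}.
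\end{proof}

To check the hypothesis, note that $\Delta(P)$ is monic in any loop that occurs exactly once in $P$, and that
\begin{equation}\label{eqn:Delta}
\Delta(a,a,b)=(b+2)(a^2+b-2),\qquad \Delta(a,b,\pm2)=(a\pm b)^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:units}]
Since $\sC_R$ is free over $R$, we may replace $R$ by its fraction field $k$. As $\Sigma\ne\Sigma_{1,1}$, no $\Delta(P)$ is zero. So $\sC_k$ is a domain, by Proposition~\ref{prop:Gamma} with $\mathfrak p=0$.

For the corresponding $\Psi$ and a nonzero $\beta\in W_J$, Lemma~\ref{lem:leading} shows that the top degree of $\Psi(\beta)$ in $y_c$ is the largest $n_c$ occurring in $\beta$. This number is therefore additive on products of homogeneous elements. A unit of a $\ZZ^p$-graded domain is homogeneous, so the multicurves occurring in a unit are disjoint from $c$. This holds for every essential simple loop $c$, and only the empty multicurve is disjoint from all of them.
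\end{proof}

\section{Simple curves are prime}\label{sec:prime}

Assume that $\Sigma$ is not exceptional. We first work over a field $k$.

\subsection{Arcs with both ends at one puncture}

\begin{proposition}\label{prop:one}
An essential simple arc $e$ with both ends at $v_i$ is prime in $\sC_k$.
\end{proposition}

\begin{proof}
The loops $c,c'$ in \eqref{eqn:sum} are essential, and they are not isotopic because $\Sigma\ne\Sigma_{1,1}$. Choose $\cP$ containing both. We must show that $c+c'$ is prime.

Take $x_a$ for $a\ne c'$ algebraically independent over $k$, and put $x_{c'}=-x_c^{-1}$. By \eqref{eqn:Delta}, $\Delta(P)$ vanishes at these traces only if $P$ is bounded by $c$, $c'$ and a puncture. Call such a pair of pants \emph{special}. There is one, or two if $\Sigma=\Sigma_{1,2}$. On a special pair of pants, let the holonomy of the puncture be $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $M_c=\mathrm{diag}(x_c^{-1},x_c)$. The only invariant line is the first axis, on which $M_c$ acts by $x_c^{-1}$ and $M_{c'}$ acts by $-x_c=x_{c'}^{-1}$. So the eigenlines for $x_c$ and for $x_{c'}$ are not invariant. Gluing gives a homomorphism $\Psi$ with $\Psi(c+c')=0$.

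Let $\beta\in W_J\cap\ker\Psi$, and let $n$ be leading. By symmetry we may assume that $n_c\ge n_{c'}$. By parity, the inequality is strict if the puncture of a special pair of pants lies in $J$. Hence every seam and U-arc fixed for $n$ in a special pair of pants has an end on $c$. Lemma~\ref{lem:pairing} now shows that $f_{n,\varepsilon}\ne0$ whenever $\varepsilon_c=1$. So $\beta_n$ vanishes at both of the points
\[
X_a=x_a\ \ (a\ne c'),\qquad X_{c'}=-x_c^{\pm1}.
\]

Write $\beta_n=\phi_0+\phi_1X_{c'}$, where $\phi_0,\phi_1\in\Lambda_n$ depend on $X_{c'}$ only through $X_{c'}+X_{c'}^{-1}$, and $\phi_1=0$ if $n_{c'}=0$. Then $\phi_0$ and $\phi_1$ both vanish at these points. By algebraic independence, they are divisible in $\Lambda_n$ by $X_{c'}+X_{c'}^{-1}+X_c+X_c^{-1}$. So we can remove $\beta_n$ by subtracting a multiple of $c+c'$, at the cost of lower terms. We conclude as in Proposition~\ref{prop:Gamma}.
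\end{proof}

\subsection{Arcs with distinct ends}

Let $e$ be a simple arc joining $v_i\ne v_j$. Let $D$ be a twice-punctured disk around $e$, and choose $\cP$ containing $c=\partial D$.

\begin{lemma}\label{lem:span}
Modulo $e\,\sC_k$, the space $W_J$ is spanned by the $\alpha(n,m)$ which have $m_c=0$ and do not contain $e$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n_c=0$, copies of $c$ can be replaced by $-2$, by \eqref{eqn:square}.

Let $n_c>0$, and let $\alpha'(n,m)$ be the multicurves for the symmetric difference $J'$ of $J$ and $\{v_i,v_j\}$. Put $\alpha'(n,m)$ in minimal position with $e$, and resolve all their intersections, including common endpoints. If two consecutive intersections along $e$ are resolved in opposite directions, a turn-back appears and $n_c$ drops. The two remaining terms are the positive and negative resolutions of \cite{MW21}. They agree with $\alpha'(n,m)$ outside $D$ and consist of seams and U-arcs inside $D$. Hence, up to a monomial in $v_i,v_j$,
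\[
e\cdot\alpha'(n,m)=\alpha(n,m+d_1\delta_c)+\alpha(n,m+d_2\delta_c)+\text{lower terms},
\]
with $d_1,d_2$ independent of $m$ and of the coefficient ring.

There is a similar formula with $J$ and $J'$ exchanged. Composing the two over $\ZZ$ and using \eqref{eqn:square} and \eqref{eqn:twist}, we see that $X^{d_1}+X^{d_2}$ divides $X+2+X^{-1}$ in $\ZZ[X^{\pm1}]$. So $|d_1-d_2|=1$. Thus $\alpha(n,m+\delta_c)\equiv-\alpha(n,m)$ modulo $e$ and lower terms, for all $m$.
\end{proof}

\begin{proposition}\label{prop:two}
The arc $e$ is prime in $\sC_k$.
\end{proposition}

\begin{proof}
Give $c$ the trace $-2$, and take $x_a$ for $a\ne c$ algebraically independent over $k$. We use $\varepsilon=(1,\dots,1)$ throughout. Let $P=(c,a,b)$ be the pair of pants adjacent to $D$. The pants other than $D$ and $P$ carry irreducible local systems.

For $P$ we have $\Delta=(\theta_a-\theta_b)^2$ by \eqref{eqn:Delta}, and $a,b$ are not both punctures because $\Sigma\ne\Sigma_{0,4}$. So $P$ also carries an irreducible local system, unless $a$ and $b$ are the two sides of one loop. In the irreducible case, let $u$ be an eigenvector of $M_c$. In the remaining case, which is $\Sigma_{1,2}$, put
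\[
M_c=-1,\qquad M_a=M_b^{-1}=\mathrm{diag}(x_a,x_a^{-1}),\qquad u=(1,1).
\]
We use $Fu$ as the eigenline at $c$. Then every seam and U-arc outside $D$ that occurs in some $\alpha(n,m)$ has nonzero pairing. In the irreducible case this is Lemma~\ref{lem:pairing}. On $\Sigma_{1,2}$, it holds because $Fu$ is not invariant, the lines at $a$ and $b$ are the two different axes, and $n_a=n_b$ excludes U-arcs at $a$ and $b$.

In both cases $-M_c=1+w\la u,\cdot\,\ra u$ for some $w\in F$. Glue along the loops other than $c$ as in Section~\ref{ssec:glue}. With one more indeterminate $s$, extend the local system over $D$ by
\[
M_i=1+s\la u,\cdot\,\ra u,\qquad M_j=1+(w-s)\la u,\cdot\,\ra u,\qquad \xi_i=\xi_j=u.
\]
This is allowed because $M_iM_j=-M_c$ and $M_i,M_j\ne1$. The resulting homomorphism satisfies $\Psi(e)=\pm\la u,u\ra=0$.

Let $\alpha(n,m)$ be one of the multicurves in Lemma~\ref{lem:span}. It meets $D$ in a seam from $c$ to each point of $J\cap\{v_i,v_j\}$, and in
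\[
\ell=\tfrac12\big(n_c-|J\cap\{v_i,v_j\}|\big)
\]
U-arcs. Each of these seams transports the decoration to $\pm u$. Each U-arc has holonomy $\pm M_i^{\pm1}$ times a power of $M_c$. This has degree one in $s$, with leading coefficient $\pm\la u,\cdot\,\ra u$. So $\Psi(\alpha(n,m))$ has degree at most $\ell$ in $s$ and at most $n_a$ in $y_a$. As in Lemma~\ref{lem:leading}, its coefficient of $s^\ell\prod_{a\ne c}y_a^{n_a}$ is
\[
\pm f_n\prod_{a\ne c,\ n_a>0}x_a^{m_a}\prod_{a\ne c,\ n_a=0}(x_a+x_a^{-1})^{m_a},
\]
where $f_n$ is a nonzero multiple of the product of the pairings outside $D$. In particular $f_n\ne0$.

For fixed $n$ these coefficients are linearly independent over $k$, and for fixed $J$ the number $\ell$ increases strictly with $n_c$. By looking at a leading $n$, we see that no nontrivial linear combination of the multicurves in Lemma~\ref{lem:span} lies in $\ker\Psi$. Hence $W_J\cap\ker\Psi\subset e\,\sC_k$, and Lemma~\ref{lem:graded} applies.
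\end{proof}

\subsection{Loops and general coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $k$ be the fraction field of $R$. Essential simple arcs are prime in $\sC_k$ by Propositions~\ref{prop:one} and~\ref{prop:two}. If $2\ne0$ and $c$ is an essential simple loop, choose $\cP$ containing $c$. Modulo $c$, we have $\Delta(c,a,b)=a^2+b^2-4$, which vanishes only if one of $a,b$ is $c$ and the other is a puncture. That happens only on $\Sigma_{1,1}$. So $c$ is prime by Proposition~\ref{prop:Gamma}.

Let $\gamma$ be any of these curves. For each prime number $\ell$, the image of $\gamma$ in the domain $\sC_{\ZZ/\ell}$ is nonzero, since up to a unit it is a basis element or a sum of two distinct basis elements. It follows that $\sC_\ZZ/(\gamma)$ is torsion free, hence flat over $\ZZ$. So $\sC_R/(\gamma)$ embeds in the domain $\sC_k/(\gamma)$.
\end{proof}

\section{The Roger-Yang skein algebra $\sS_q(\Sigma)$}\label{sec:quantum}

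We now assume the hypotheses of Theorem~\ref{thm:D}. The $k[v_i^{\pm1}]$-algebra $\sS=\sS_q(\Sigma)$ is spanned by framed links with arcs in the thickened surface, and its product is stacking. In the relations of Definition~\ref{def:curve}, the two resolutions acquire coefficients $q^{\pm1}$ in (1) and $q^{\pm1/2}$ in (2), and the constants in (3) and (4) become $-q^2-q^{-2}$ and $q+q^{-1}$.

The reduced multicurves are again a basis, and $\sS$ is a Noetherian domain \cite[Theorem~2]{BKL}. It is $\ZZ^p$-graded as before, and its degree zero part $\sS^0=W_\emptyset$ is spanned by multiloops. For $n_c>0$, equation \eqref{eqn:twist} becomes
\begin{equation}\label{eqn:qtwist}
c\cdot\alpha(n,m)=\eta\,\alpha(n,m+\delta_c)+\eta^{-1}\alpha(n,m-\delta_c)+\text{lower terms},
\end{equation}
with $\eta=q^{\pm n_c}$. The formula for $\alpha(n,m)\cdot c$ has $\eta$ and $\eta^{-1}$ exchanged.

The main step is to show that $\sS^0$ is a simple ring. Until Proposition~\ref{prop:simple} is proved, fix a proper two-sided ideal $I\subset\sS^0$ and put $B=\sS^0/I$.

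\subsection{Weights}

Let $F$ be an algebraically closed field of infinite transcendence degree over $k$. Let $A$ be a set of disjoint, pairwise non-isotopic, essential simple loops. A \emph{weight} on $A$ is a tuple $x\in(F^*)^A$ such that some $B\otimes F$-module has a vector $w\ne0$ with $cw=-(x_c+x_c^{-1})w$ for all $c\in A$. The empty tuple is a weight, and the restriction of a weight is a weight.

\begin{lemma}
A weight on $A$ extends to any larger such set $A\cup\{a\}$.
\end{lemma}

\begin{proof}
Put $k'=k(x)$. The quotient $M$ of $B\otimes k'$ by the left ideal generated by the $c+x_c+x_c^{-1}$ is nonzero, and $a$ acts on it by right multiplication. If a nonzero polynomial in $a$ kills $1\in M$, it kills $M$. Then $a-\theta$ is not surjective on $M\otimes F$ for one of its roots $\theta$. Otherwise $M\otimes_{k'[a]}F\ne0$, where $a$ is sent to an element $\theta\in F$ transcendental over $k'$. In either case we obtain a nonzero module generated by $1$, on which vector $a$ acts by $\theta$.
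\end{proof}

Since $q$ is not a root of unity, there is a group homomorphism $\nu:F^*\to\QQ$ with $\nu(q^2)=1$. Replacing $x_c$ by $x_c^{-1}$ if needed, we always assume that the \emph{height} $\nu_c=\nu(x_c)$ is nonnegative. A puncture has $x=-q$ and height $\frac12$. We say that a pair of pants $(c,a,b)$ \emph{blocks} $c$ if $a,b$ are not both punctures and
\[
\nu_c+1\in\{\nu_a+\nu_b,\ |\nu_a-\nu_b|\}.
\]

\begin{lemma}\label{lem:raise}
Let $x$ be a weight on $A$, and let $c\in A$.
\begin{enumerate}
\item If $c$ borders a component $(c,c,a)$ of $\Sigma\setminus A$ and $2\nu_c+1\ne\nu_a$, then replacing $x_c$ by $q^2x_c$ gives a weight.
\item If $c$ borders two distinct components of $\Sigma\setminus A$, both of which are pairs of pants that do not block $c$, then replacing $x_c$ by $q^4x_c$ gives a weight.
\end{enumerate}
\end{lemma}

We call this operation \emph{raising} $c$. It adds $1$ or $2$ to $\nu_c$.

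\begin{proof}
Put $\rho=q$ in case (1) and $\rho=q^2$ in case (2), and let $X=-c$. Gluing along $c$ gives a one-holed torus or a four-holed sphere. It contains two loops whose negatives $Y,Z$ satisfy
\begin{equation}\label{eqn:comm}
\rho XY-\rho^{-1}YX=-(\rho^2-\rho^{-2})Z+(\rho-\rho^{-1})p_3,
\end{equation}
the relations obtained from this by cyclically permuting $(X,Y,Z)$ and $(p_1,p_2,p_3)$, and
\begin{equation}\label{eqn:cubic}
\begin{split}
\rho YZX+\rho^2Y^2+\rho^{-2}Z^2+\rho^2X^2&-\rho p_2Y-\rho^{-1}p_3Z-\rho p_1X\\
&+p_0-(\rho+\rho^{-1})^2=0.
\end{split}
\end{equation}
See \cite[Sections 2--3]{BP00}; the sign of $p_3$ in \eqref{eqn:comm} is the one obtained by resolving the crossings of $XY$ and $YX$.

We work in the joint eigenspace of the other loops of $A$, where the $p_j$ are scalars. In case (1), $p_1=p_2=p_3=0$ and $p_0=2-x_a-x_a^{-1}$. In case (2), let the pants be $(c,a_1,a_2)$ and $(c,a_3,a_4)$, and put $\theta_j=x_{a_j}+x_{a_j}^{-1}$. Then
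\begin{gather*}
p_1=\theta_1\theta_2+\theta_3\theta_4,\qquad
\{p_2,p_3\}=\{\theta_1\theta_3+\theta_2\theta_4,\ \theta_1\theta_4+\theta_2\theta_3\},\\
p_0=\theta_1\theta_2\theta_3\theta_4+\theta_1^2+\theta_2^2+\theta_3^2+\theta_4^2 .
\end{gather*}

Let $w$ be a vector of weight $x$. Put $u=\rho x_c$ and $U=u+u^{-1}$, and note that $u^2\ne1$ since $\nu(u)>0$. By \eqref{eqn:comm}, the vector
\begin{equation}\label{eqn:wplus}
w^+=Yw+\rho^{-1}x_cZw+rw,\qquad r=\frac{p_3-up_2}{\rho(u-u^{-1})},
\end{equation}
satisfies $Xw^+=(\rho^2x_c+\rho^{-2}x_c^{-1})w^+$. So we are done unless $w^+=0$.

Suppose that $w^+=0$. This expresses $Yw$ through $Zw$ and $w$, and the commutation relation for $Y,Z$ then gives
\[
\rho YZw=-\rho^{-2}x_cZ^2w-\rho^{-1}rZw+\big((\rho-\rho^{-1})p_1-(\rho^2-\rho^{-2})(x_c+x_c^{-1})\big)w .
\]
Apply \eqref{eqn:cubic} to $w$ and substitute. The terms in $Z^2w$ and $Zw$ cancel, leaving
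\[
G:=U^2-4-p_1U+p_0+\frac{p_2^2+p_3^2-p_2p_3U}{U^2-4}=0.
\]
In case (1) this says that $u^2=x_a^{\pm1}$, contrary to $2\nu_c+1\ne\nu_a$. In case (2), expanding shows that
\[
(U^2-4)\,G=\Delta(-U,\theta_1,\theta_2)\,\Delta(-U,\theta_3,\theta_4).
\]
The first factor vanishes exactly when $u=x_{a_1}^{\pm1}x_{a_2}^{\pm1}$ for some signs, and similarly for the second. As neither pair of pants blocks $c$, we may assume that $a_1,a_2$ are punctures and $u=q^2$, that is, $x_c=1$. The second factor is nonzero, since $\Sigma\ne\Sigma_{0,4}$.

If $Zw\notin Fw$, then by \eqref{eqn:comm} $X$ preserves the span of $w$ and $Zw$, with eigenvalues $2$ and $q^4+q^{-4}$. This gives the required weight. Otherwise $Y$ and $Z$ act on $w$ by scalars, and the commutation relations read
\[
2Y+UZ=p_3,\qquad 2Z+UY=p_2,\qquad YZ+2U=p_1.
\]
Here $\theta_1=\theta_2$ and $\theta_1^2=U+2$. The first two equations give $Y=Z=(\theta_3+\theta_4)/\theta_1$. The third then becomes $\Delta(-U,\theta_3,\theta_4)=0$, a contradiction.
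\end{proof}

\subsection{The weights are dense}

Let $c$ be an essential separating loop, and let $\Sigma'$ be one of its sides. We choose a pair of pants $P\subset\Sigma'$ adjacent to $c$ as follows. If $\Sigma'$ is a twice-punctured disk, then $P=\Sigma'$. If it is a one-holed torus, then $P=(c,l,l)$ for a loop $l$. Otherwise $P=(c,a,b)$, where $a$ is essential and separating, and $b$ is a puncture or bounds a one-holed torus in $\Sigma'$.

\begin{lemma}\label{lem:soft}
A weight on a set which contains $c$, but no other loop in $\Sigma'$, has an extension for which $P$ does not block $c$.
\end{lemma}

\begin{proof}
We use induction on $-\chi(\Sigma')$. Extend the weight to the boundary of $P$, and suppose that $P$ blocks $c$. If $P=(c,l,l)$, then $2\nu_l=\nu_c+1$, so we can raise $l$, and this unblocks $c$.

Let $P=(c,a,b)$. By induction and Lemma~\ref{lem:raise}, we can raise $a$ whenever $P$ does not block it, and likewise $b$ if it is a loop. Such a move unblocks $c$. Indeed, the equations $\nu_c+1=\nu_a+2\pm\nu_b$ would mean that $a$ was blocked, and $\nu_c+1=\nu_b-\nu_a-2$ contradicts $\nu_c+1\ge|\nu_a-\nu_b|$.

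If $b$ is a puncture, then $\nu_a\ge\nu_c+\frac12$, so $a$ is not blocked. It remains to treat the case where $P$ blocks all three of its loops. Order their heights as $\nu_1\ge\nu_2\ge\nu_3$. The three conditions successively give $\nu_1+1=\nu_2+\nu_3$, then $\nu_2+1=\nu_1+\nu_3$, and then $\nu_1=\nu_2=\nu_3=1$.

In this case, extend the weight to a non-separating loop $l$ in the torus bounded by $b$. We can raise $l$ as long as $\nu_l\ne0$, so we may assume that $\nu_l=0$ or $\nu_l>2$. Forget $b$, and extend the weight to a loop $l'$ such that $l,l'$ cut the two-holed torus between $a$ and $c$ into $(a,l,l')$ and $(c,l,l')$. If $(a,l,l')$ blocks $a$, then $|\nu_l-\nu_{l'}|=2$. The higher of $l,l'$ is then not blocked on either side, and raising it unblocks $a$. So in any case we can raise $a$. Now forget $l,l'$ and extend to $b$ again. Since $\nu_a=3$, not all three loops are blocked, and we are in an earlier case.
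\end{proof}

\begin{proposition}\label{prop:dense}
There is a pants decomposition $\cP$ for which $I\cap\Gamma=0$.
\end{proposition}

\begin{proof}
Elements of $I\cap\Gamma$ vanish at all weights on $\cP$, so it suffices to show that these are Zariski dense. On $\Sigma_{1,1}$, a loop can be raised indefinitely by Lemma~\ref{lem:raise}(1). On the other surfaces, we build $\cP$ by starting from an essential separating loop and repeatedly cutting off pairs of pants as above.

The \emph{wall functions} of $(a,b,c)$ are $\nu_a+\nu_b-\nu_c$ and its two permutations. Call the pair of pants \emph{$d$-deep} if all three have absolute value at least $d$. If $d\ge2$, it then prevents none of the moves in Lemma~\ref{lem:raise}.

We claim that at each stage, for every $d\ge2$, there is a weight for which all pants cut off so far are $d$-deep, and all loops bordering the uncut part have height at least $d$. By Lemma~\ref{lem:soft}, an uncut part never prevents us from raising its boundary loop. This proves the claim at the start.

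For the next stage, begin with such a weight for $10d$. Let $P$ be the next pair of pants, adjacent to $c$, and extend the weight to its boundary. We will increase $\nu_c$ by at most $6d$, so the earlier pants stay $d$-deep, and only $P$ can prevent a move. A twice-punctured disk is already $d$-deep. If $P=(c,l,l)$, raise $c$ or $l$ a total of $d$ times, according as $\nu_c\ge2\nu_l$ or not. Otherwise order the heights of $P$ as $\nu_1\ge\nu_2\ge\nu_3$, so that $\nu_1\ge10d$.
\begin{itemize}
\item If $\nu_1+1>\nu_2+\nu_3$, raise the highest loop $3d$ times, and then each other boundary loop $d$ times. This case always occurs when $P$ has a puncture.
\item If $\nu_1+1\le\nu_2+\nu_3$, raise the lowest loop $d$ times. Throughout these moves, $\nu_1-\nu_2<\nu_3+1<\nu_1+\nu_2$.
\end{itemize}
No move is blocked. Afterwards $P$ is $d$-deep and its boundary loops have height at least $d$. This proves the claim.

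Now take a weight $x$ on $\cP$ for which all pants are $20$-deep, and let $\nu(x)\in\QQ^\cP$ be its vector of heights. Let $\Omega\subset\RR_{>0}^\cP$ be the open cone on which each wall function, with the heights of the punctures replaced by $0$, has the same sign as at $\nu(x)$. It is nonempty, as it contains points close to $\nu(x)$.

For $\mu\in\Omega\cap\ZZ^\cP$, all pants are $20$-deep along the segment from $\nu(x)$ to $\nu(x)+2\mu$. We can follow this segment by raising one loop at a time, staying within distance $2$ of it in each coordinate. So $(q^{4\mu_c}x_c)_{c\in\cP}$ is a weight. These weights are Zariski dense, because $\Omega\cap\ZZ^\cP$ contains arbitrarily large boxes and $q$ has infinite order.
\end{proof}

\subsection{Ideals of the skein algebra}

\begin{proposition}\label{prop:simple}
The ring $\sS^0$ is simple.
\end{proposition}

\begin{proof}
Take $\cP$ as in Proposition~\ref{prop:dense}. Embed $\Gamma$ in $F$ by $c\mapsto-(x_c+x_c^{-1})$, with the $x_c$ algebraically independent over $k$. Since $I\cap\Gamma=0$, the vector $1\otimes1$ of $M=B\otimes_\Gamma F$ is nonzero. Let $V_L\subset\sS^0$ be the span of the $\alpha(n,m)$ with $\sum n_c\le L$, and let $M_L$ be the image of $V_L\otimes_\Gamma F$ in $M$. Note that $V_LV_{L'}\subset V_{L+L'}$.

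By algebraic independence, $u^2\neq1$ and $G\ne0$ in the proof of Lemma~\ref{lem:raise}, both for $x$ and for all its translates by powers of $q$. So the operation \eqref{eqn:wplus} never gives zero. Since $Y,Z\in V_2$, the space $M_{2L}$ contains vectors with $\binom{L+N}{N}$ different joint eigenvalues. Hence $\dim M_{2L}\ge\binom{L+N}{N}$.

On the other hand, by \eqref{eqn:qtwist} $V_L$ is a free right $\Gamma$-module, and each $n$ contributes at most $2^N$ to its rank. Suppose that $0\ne\beta\in I\cap V_d$. As $\sS$ is a domain, the submodule $\beta V_{L-d}$ of $I\cap V_L$ has the same rank as $V_{L-d}$. So $\dim M_L\le\operatorname{rank}V_L-\operatorname{rank}V_{L-d}=O(L^{N-1})$, a contradiction. Thus $I=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $\beta\ne0$ is homogeneous, then $\beta^2$ times a monomial in the $v_i^{\pm1}$ is a nonzero element of $\sS^0$. By Proposition~\ref{prop:simple}, $\beta$ generates the unit ideal.

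Next, the center of $\sS$ is $k[v_i^{\pm1}]$. Indeed, if $\beta\in W_J$ is not a scalar, we can choose $\cP$, a loop $c\in\cP$ and a leading $n$ with $n_c>0$. By \eqref{eqn:qtwist}, the $n$-th component of $c\beta-\beta c$ is $(\eta-\eta^{-1})(X_c-X_c^{-1})\beta_n\ne0$.

We finish with the usual density argument. Call a map $\beta\mapsto\sum a_j\beta b_j$ an \emph{operator} if it shifts degrees by a constant. We claim that for distinct reduced multicurves $\alpha_1,\dots,\alpha_r$, some operator sends $\alpha_r$ to $1$ and the others to $0$. By the first paragraph, it is enough to find one that kills the others but not $\alpha_r$. By induction on $r$, there are operators $T_j$ for $j<r$ with $T_j(\alpha_i)=\delta_{ij}$ for $i<r$. If some $T_j(\alpha_r)$ fails to commute with a homogeneous element $\gamma$, use $\beta\mapsto T_j(\beta)\gamma-\gamma T_j(\beta)$. Otherwise all $T_j(\alpha_r)$ lie in $k[v_i^{\pm1}]$, and we use $\beta\mapsto\beta-\sum_{j<r}T_j(\beta)\alpha_j$. This proves the claim.

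Operators are $k[v_i^{\pm1}]$-linear and preserve two-sided ideals. So an ideal which contains $\sum f_j\alpha_j$, with $f_j\in k[v_i^{\pm1}]$, contains every $f_j$. This proves the first assertion, and with it the statement about homomorphisms. Since $\sS$ is free over $k[v_i^{\pm1}]$, the map $\mathfrak a\mapsto\mathfrak a\sS$ is a bijection between the ideals of the two rings, and it preserves inclusions and products. It therefore matches their prime ideals. Finally, every nonzero prime ideal of the UFD $k[v_i^{\pm1}]$ contains a nonzero principal prime ideal, so the same is true in $\sS$.
\end{proof}

\end{document}
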